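# Causality ties the Breit-Wigner phase to the pole residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known relations between the Breit-Wigner phase $\beta$ and the pole parameters treat the amplitude as a pole plus a constant. We replace them by an exact inequality, valid for any finite number of channels, any causal background and overlapping resonances. It cannot be improved: all parameters that satisfy it strictly occur in some causal amplitude. It holds for interactions of finite range, and for a relativistic elastic resonance with a given left-hand cut. We also show that unitarity and analyticity alone imply no relation at all.

## Introduction

The *Review of Particle Physics* [1] describes many resonances twice: by the position and residues of an S-matrix pole, and by a Breit-Wigner mass, width and branching fractions. Both sets belong to one amplitude, so one may ask what each implies for the other.

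Ceci, Vukšić and Zauner [2] connected the Breit-Wigner mass to the pole at $M-i\Gamma/2$ through a phase $\beta$,

$$M_{\rm BW}=M-\frac{\Gamma}{2}\tan\beta .\tag{1}$$

In a first-order model they found that $\beta$ is the same in all reactions, that $M_{\rm BW}$ is a K-matrix pole, and that $\Gamma_{\rm BW}=\Gamma/\cos^2\beta$, as in Manley's work [3].

Later papers predict the elastic residue phase $\theta$ using the angle $\alpha$ at which the pole is seen from threshold. The rule $\theta=\alpha+\beta$ was proposed in Ref. [4] and extended to inelastic reactions by an ansatz [5]. Most recently, unitarity of the same form was shown to give $\alpha=\beta$ and Höhler's rule $\theta=2\beta$ [6,7]. The excess of the residue modulus over $\Gamma/2$ was attributed, in a heuristic model, to overlapping states [8].

None of these rules has an error bound, and there are reasons to doubt their generality. Breit-Wigner parameters depend on the channel in coupled-channel fits [9]. Workman, Arndt and Paris found no simple association between K-matrix and S-matrix poles [10].

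Here we find the exact association. From any finite table of pole and Breit-Wigner parameters we build a Hermitian matrix. Causality makes it positive semidefinite, and every table with a positive definite matrix is realized. For one resonance this gives a sharp bound on $\theta-2\beta$ and its multichannel form. The bound is controlled by the same excess that was studied in Ref. [8].

The tools are classical. We use the R-matrix [11] and Wigner's causality argument [12,13]. The positivity is that of Pick and Loewner, which Wigner and von Neumann brought into collision theory [14]. For the left-hand cut we use the parametrization of Adamyan, Arov and Krein [15]. What we add is the reduction to tabulated resonance parameters, the converse by an explicit potential, and the resulting formulas for $\beta$.

## Model

Let $E$ be an energy variable. The usual parameters refer to the c.m. energy, $E=W$. Suppose that $N$ channels are open on a real interval $I$ free of thresholds. The amplitude $A$ is a symmetric matrix, $S=1+2iA$ is unitary on $I$, and $K=A(1+iA)^{-1}$. We continue to the lower half-plane through $I$.

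The **pole parameters** and the **Breit-Wigner parameters** are defined by the singular terms

$$A\simeq\frac{g\,g^T}{E_p-E},\qquad K\simeq\frac{\gamma\,\gamma^T}{M_{\rm BW}-E}.\tag{2}$$

Here $E_p=M-i\Gamma/2$ with $\Gamma>0$, the residues are $r_{ab}=g_ag_b$, and $M_{\rm BW}$ lies in $I$. We write $\gamma=\sqrt{\Gamma_{\rm BW}/2}\;u$, where $u$ is a real unit vector and the $u_a^2$ are the branching fractions. Equation (1) now defines $\beta$. A *table* is a finite list of entries of these two kinds, at distinct energies. It need not contain all poles of the amplitude.

For vectors or matrices with $2N$ rows, split into an upper block $v$ and a lower block $w$, define the Wronskian $[X,Y]=X_v^TY_w-X_w^TY_v$. The known part of the problem is the **exterior**. It is a pair of $2N\times N$ matrices $F(E)$ and $G(E)$, real on $I$ and analytic in the region considered, with

$$[F,F]=[G,G]=0,\qquad [G,F]=1 .\tag{3}$$

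Put $O=G+iF$. We call the amplitude **causal** for this exterior if

$$A=-(O_v-RO_w)^{-1}(F_v-RF_w),\tag{4}$$

where $R(E)$ is symmetric, analytic with ${\rm Im}\,R\ge0$ in the upper half-plane, and real and meromorphic on $I$. Replacing $O$ by $G$ in Eq. (4) gives $K$.

This form covers three cases.

1. *Finite range.* Let the open channels obey $H_0=-D\,d^2/d\xi^2+U(\xi)$ beyond a radius $\xi=L$. The diagonal matrix $D$ holds the inverse doubled reduced masses. The diagonal matrix $U$ holds thresholds, centrifugal terms and any known long-range potential. Then $F$ and $G$ list the values ($v$) and $D$ times the slopes ($w$) of the regular and irregular waves at $L$. Equation (4) is the standard R-matrix formula, valid for any Hermitian, time-reversal invariant interior, closed channels included [11].
2. *Flat exterior.* If threshold effects are neglected, $G_v=F_w=1$ and $G_w=F_v=0$, so $R=K$. This includes the unitary model of Ref. [2] and allows any number of further levels.
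3. *Relativistic partial wave.* We prove below that Eq. (4) holds with an exterior fixed by the left-hand cut.

We now translate each entry into a condition on $R$. We may assume that $R$ is finite at all entries. Indeed, rotating the blocks $(v,w)$ of every vector by one angle $t$ preserves $A$, all Wronskians and the stated properties of $R$. It multiplies $(1+iR)(1-iR)^{-1}$ by $e^{2it}$, and we choose $t$ so that this matrix has no eigenvalue $-1$ at the real entries.

Let $(X,Z,c)$ mean $(O,A,g)$ for a pole and $(G,K,\gamma)$ for a Breit-Wigner entry. At the energy $E_j$ of the entry define

$$y_j=\begin{pmatrix}v_j\\ w_j\end{pmatrix}=Xc,\qquad n_j=1+c^T[\dot X,X]\,c,\tag{5}$$

where the dot is $d/dE$. Equation (4) reads $\mathcal MZ=-\mathcal N$, with $\mathcal M=X_v-RX_w$ and $\mathcal N=F_v-RF_w$. Its singular term gives $\mathcal Mc=0$, that is, $v_j=Rw_j$. Since $[X,X]=0$ and $[X,F]=1$, we then have at $E_j$

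$$w_j^T\mathcal M=0,\qquad w_j^T\mathcal N=-c^T,\qquad w_j^T\dot{\mathcal M}c=n_j-1-w_j^T\dot Rw_j .\tag{6}$$

The constant term of $\mathcal MZ=-\mathcal N$, multiplied by $w_j^T$, gives $w_j^T\dot{\mathcal M}c=-1$. Therefore

$$R(E_j)\,w_j=v_j,\qquad w_j^T\dot R(E_j)\,w_j=n_j .\tag{7}$$

Conversely, suppose that Eq. (7) holds and that $c$ spans the kernel of $\mathcal M(E_j)$. Then Eq. (6) gives $\mathcal M^{-1}\simeq c\,w_j^T/(E_j-E)$, and Eq. (2) follows.

For every pole, add the conjugate entry $(E_j^*,y_j^*,n_j^*)$, which also obeys Eq. (7). On the enlarged list define

$$P_{ij}=\begin{cases}\dfrac{[y_i^*,y_j]}{E_i^*-E_j},&E_i^*\ne E_j,\\[2mm] n_j,&E_i^*=E_j .\end{cases}\tag{8}$$

This Hermitian matrix contains only the table and the exterior.

A function with the properties of $R$ has the Herglotz representation [16]

$$R=C_0+C_1E+\int\Big(\frac1{t-E}-\frac t{1+t^2}\Big)d\mu(t),\qquad C_1\ge0,\quad d\mu\ge0 .$$

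By Eq. (7), $[y_i^*,y_j]=w_i^\dagger\{R(E_i^*)-R(E_j)\}w_j$. Both lines of Eq. (8) therefore equal

$$P_{ij}=w_i^\dagger C_1w_j+\int\frac{w_i^\dagger\,d\mu(t)\,w_j}{(t-E_i^*)(t-E_j)} .$$

This is a matrix of scalar products. Hence **every table of a causal amplitude satisfies**

$$\boxed{P\ge0 .}\tag{9}$$

## Completeness of the condition

Suppose that a table has $P>0$. We construct an interaction on $0\le\xi\le L$ that produces it. For a finite-range exterior we use its own $H_0$. For any other exterior we take $D=1$ and $U=0$, since only the resulting $R$ is needed.

*Wave functions.* We first find smooth functions $\psi_j$ that vanish near the origin, with

$$\big(\psi_j,\,D\psi_j'\big)_{\xi=L}=y_j,\qquad \langle\psi_i,\psi_j\rangle\equiv\int_0^L\psi_i^\dagger\psi_j\,d\xi=P_{ij}.$$

Conjugate entries must have conjugate functions, and real entries real ones. Passing to real and imaginary parts turns $P$ into a real positive definite matrix.

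The boundary data can be met by real functions supported in a thin layer at $L$, with arbitrarily small norms. After their scalar products are subtracted, the matrix is still positive definite. It is then the matrix of scalar products of some real functions supported strictly between the origin and the layer. Adding the two sets gives the $\psi_j$, which are linearly independent because $P>0$.

*Potential.* Put $\eta_j=(E_j-H_0)\psi_j$. Integration by parts and Eq. (8) give

$$\langle\psi_i,\eta_j\rangle-\langle\eta_i,\psi_j\rangle=(E_j-E_i^*)P_{ij}+[y_i^*,y_j]=0 .\tag{10}$$

Let $\Pi$ project orthogonally on the span of the $\psi_j$. Define $T$ by $T\psi_j=\eta_j$ and $T=T\Pi$. Equation (10) says that $\Pi T=T^\dagger\Pi$. Thus

$$V=T+T^\dagger-\Pi T\tag{11}$$

is a real Hermitian potential of finite rank, and $(H_0+V)\psi_j=E_j\psi_j$.

*Degeneracies.* At some $E_j$ there may be further regular solutions $\chi$ whose boundary vectors lie in the column space of $X$. If a solution at $E_j$ equals $\sum_i\lambda_i\psi_i$, then $\sum_i\lambda_i(E_i-E_j)\psi_i=0$, so it is a multiple of $\psi_j$. The further solutions therefore remain independent after projection with $1-\Pi$.

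Add a real symmetric finite-rank term $\epsilon V'$ with $V'\Pi=0$. It leaves all $\psi_j$ intact. The determinant of $\int\chi_k^TV'\chi_l\,d\xi$ is a polynomial in the matrix elements of $V'$. By the independence just shown, it is nonzero for some complex symmetric $V'$. It is therefore nonzero for generic real $V'$, at all $E_j$ at once.

Because $[X,X]=0$, each boundary problem is symmetric for this bilinear product. First-order degenerate perturbation theory then shows that, for small $\epsilon\neq0$, the only solutions left at $E_j$ are multiples of $\psi_j$.

*Residues.* The R-matrix of this interior satisfies $R(E_j)w_j=v_j$. Green's identity gives $w_j^T\dot Rw_j=\int\psi_j^T\psi_j\,d\xi=n_j$. So Eq. (7) holds with one-dimensional kernels, and Eq. (2) follows.

**Every table with $P>0$ thus belongs to a causal amplitude. For a finite-range exterior it is produced by a real nonlocal potential of range $L$.** Only tables on the boundary, where $P\ge0$ and $\det P=0$, are left undecided.

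Now take free exterior waves, with any thresholds and orbital momenta, and vary $L$. Green's identity gives

$$P_{ij}(L)-P_{ij}(L_0)=\int_{L_0}^L\psi_i^\dagger\psi_j\,d\xi,\tag{12}$$

where $\psi_j$ now denotes the exterior wave of entry $j$. At large $\xi$ these waves consist of distinct exponentials, none of which decays. No nonzero combination of them is square integrable.

Hence $\lambda^\dagger P(L)\lambda$ increases without bound for every unit vector $\lambda$. By compactness of the unit sphere, $P(L)>0$ for large $L$. Consequently, **every table is realized by some potential of finite range**. Rules such as $\theta=\alpha+\beta$ or $\alpha=\beta$ cannot follow from unitarity and analyticity alone. Where they work, they carry dynamical information.

## Left-hand cut

Hadronic forces have no sharp range. For an elastic resonance, the left-hand cut can take its place.

Let $S(s)=S(s^*)^*$ be one partial wave. On the physical sheet it is analytic except for the cut $s\ge s_0$ and the left-hand singularities, among which we count bound-state poles and circular and kinematic cuts. We assume that:

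- $S$ is continuous up to the cut, where $|S|\le1$;
- $|S|=1$ on $I$, but not on the whole cut;
- as $s\to\infty$, either $S$ has a real limit or $\limsup|S|<1$.

Put $k=\sqrt{s-s_0}$ and $z=(k_0+ik)/(k_0-ik)$, with any $k_0>0$. The physical sheet becomes the unit disc. Define the real symmetric matrix

$$\mathcal H_{mn}=\frac1{2\pi i}\oint_{|z|=1}z^{m+n}S\,dz,\qquad m,n\ge0 .$$

We say that two amplitudes have the same left-hand singularities if they differ by a bounded analytic function in the disc. This is equivalent to having the same $\mathcal H$. Below we use standard facts on the Hardy spaces $H^1$ and $H^2$ [17].

For $f\in H^2$, the vector $\mathcal Hf$ lists the negative Fourier coefficients of $Sf$. A nonzero $f$ is nonzero almost everywhere, so $\|\mathcal Hf\|\le\|Sf\|<\|f\|$. On the circle, $S$ is a continuous function plus one with supremum norm below 1. Hence $\mathcal H$ is a compact operator plus one of norm below 1. A norm equal to 1 would then be attained, so $\|\mathcal H\|<1$.

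Following Ref. [15], solve $(1-\mathcal H^2)d=(1/d_0,0,0,\dots)^T$ with $d_0>0$, and set

$$J_1=\sum_m d_mz^m,\qquad J_2=\sum_m(\mathcal Hd)_mz^{m+1},\qquad \tilde J_i(z)=J_i(1/z).$$

On the circle $\tilde J_i=J_i^*$. Comparing Fourier coefficients shows that

$$Y_1=\tilde J_1-SJ_2,\qquad Y_2=SJ_1-\tilde J_2\tag{13}$$

belong to $H^2$, with $Y_1(0)=1/d_0$. The $H^1$ function $J_1Y_1+J_2Y_2$ equals $|J_1|^2-|J_2|^2$ on the circle. Being real there, it is constant, and its value at $z=0$ is 1. It follows that on the circle

$${\rm Re}\,J_1Y_1\ge|J_1|\big(|J_1|-|J_2|\big)\ge\tfrac12,\qquad |Y_1|^2-|Y_2|^2=1-|S|^2 .$$

So $1/(J_1Y_1)$ is bounded in the disc, and $\sigma=Y_2/Y_1=J_1Y_2/(J_1Y_1)$ is analytic there with $|\sigma|\le1$. Solving for $S$ gives

$$S=\frac{\tilde J_1\sigma+\tilde J_2}{J_2\sigma+J_1}.\tag{14}$$

By Morera's theorem, Eq. (13) continues $\tilde J_1$ and $\tilde J_2$ across both rims of $I$, as far as $S$ is analytic. Thus $J_1$ and $J_2$ continue to the second sheet. Equation (14) is now Eq. (4) with $E=k$ and

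$$R=i\,\frac{1-\sigma}{1+\sigma},\quad G+iF=\begin{pmatrix}J_1+J_2\\ i(J_1-J_2)\end{pmatrix},\quad G-iF=\begin{pmatrix}\tilde J_1+\tilde J_2\\ -i(\tilde J_1-\tilde J_2)\end{pmatrix}.$$

Equation (3) follows from $J_1\tilde J_1-J_2\tilde J_2=1$. Hence **Eq. (9) holds for the relativistic partial wave, with an exterior that depends only on its left-hand singularities**.

The converse also holds. Real analyticity pairs each pole $(k_p,r)$ with $(-k_p^*,r^*)$, and each Breit-Wigner entry $(k_B,\gamma)$ with $(-k_B,\gamma)$. Include these mirror entries and suppose that $P>0$.

The previous section supplies a function $R(k)$, and $-R(-k)$ realizes the same table. In one channel, Eq. (7) fixes the value and derivative of $R$ at each entry, or its pole term. The average $\{R(k)-R(-k)\}/2$ therefore realizes the table too, and it makes Eq. (14) real analytic and unitary.

Finally, for every $\sigma$ bounded by 1, Eq. (14) differs from $\tilde J_2/J_1$ by $\sigma J_1^{-2}/(1+\sigma J_2/J_1)$. Here $1/J_1\in H^2$, and the last denominator has positive real part. The difference is bounded on the circle, so by Smirnov's theorem it is bounded in the disc. The left-hand singularities are thus unchanged. This converse does not impose a threshold law or a high-energy limit.

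## Mass formulas

Take one Breit-Wigner entry $B$ and one pole $p$. The matrix $P$ is $3\times3$. Besides $n_B$ and $n_p$, it contains

$$f=\frac{[y_p^*,y_p]}{i\Gamma},\qquad m=\frac{[y_B,y_p]}{M_{\rm BW}-E_p}=-\frac{2i\cos\beta}{\Gamma}\,e^{-i\beta}\,[y_B,y_p],$$

where the last step uses Eq. (1). For $n_B>0$, eliminating the row and column $B$ leaves a $2\times2$ matrix. Its diagonal elements are $f-|m|^2/n_B$, and its off-diagonal ones are $n_p-m^2/n_B$ and the conjugate. So Eq. (9) is equivalent to

$$|m|^2+|n_Bn_p-m^2|\le n_Bf .\tag{15}$$

For $n_p\ne0$, put $\zeta=m^2/(n_Bn_p)$ and $x=f/|n_p|$. Then

$$\boxed{|\zeta|+|1-\zeta|\le x .}\tag{16}$$

The allowed region is an ellipse with foci 0 and 1, and all parameters strictly inside it are realized.

The phase of $\zeta$ is $\Theta-2\beta$, where $\Theta=\arg(-[y_B,y_p]^2/n_p)$. Squaring $|1-\zeta|\le x-|\zeta|$ gives the **phase formula**

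$$\boxed{\sin^2\Big(\beta-\frac\Theta2\Big)\le\frac{(x-1)(x+1-2|\zeta|)}{4|\zeta|}.}\tag{17}$$

For the flat exterior, $n_B=n_p=1$ and $[y_B,y_p]=i\gamma^Tg$. With $r_u=\sum_{ab}u_ar_{ab}u_b$ we get

$$x=\frac2\Gamma\sum_a|r_{aa}|,\qquad \Theta=\arg r_u,\qquad |\zeta|=\frac{\Gamma_{\rm BW}\cos^2\beta}{\Gamma}\,\frac{2|r_u|}{\Gamma}.\tag{18}$$

Here $x$ is the sum of the pole branching fractions. The weaker consequence $x\ge1$ is known from the theory of the Petermann factor [18]. If these fractions add up to one and $r_u\neq0$, Eq. (17) becomes the sum rule

$$\boxed{2\beta=\arg\sum_{ab}u_a\,r_{ab}\,u_b .}\tag{19}$$

This extends Höhler's rule to coupled channels, and Eq. (17) bounds its error when $x>1$.

For one channel with a flat exterior and $x>1$, solving Eq. (16) for $|\zeta|$ gives the **width formula**

$$\Gamma_{\rm BW}\le\frac{\Gamma}{\cos^2\beta}\;\frac{x^2-1}{2x\,\{x-\cos(\theta-2\beta)\}}\le\frac{\Gamma}{\cos^2\beta}\;\frac{x+1}{2x}.\tag{20}$$

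In this case the relation $\Gamma_{\rm BW}=\Gamma/\cos^2\beta$ of Refs. [2,3] is an upper limit, reached only when $x=1$ and $\theta=2\beta$.

We can test the formulas on $K=\gamma\gamma^T/(M_{\rm BW}-W)+K_0$, with any constant real symmetric $K_0$. Direct inversion gives

$$g=(1-iK_0)^{-1}\gamma,\qquad E_p=M_{\rm BW}-i\gamma^Tg .\tag{21}$$

Hence $\Gamma/2=\gamma^T(1+K_0^2)^{-1}\gamma=g^\dagger g$, and $x=\zeta=1$. Equation (19) holds exactly, although the individual residue phases generally differ from $2\beta$.

## Resonant parameters from data

In one channel, Eq. (15) confines the inverse residue to a disc,

$$\left|\frac1r+[\dot O,O]-\frac{m_0^2}{\nu}\right|\le f_0-\frac{|m_0|^2}{\nu},\tag{22}$$

$$\nu=\frac1{\gamma^2}+[\dot G,G],\qquad m_0=\frac{[G,O]}{E_B-E_p},\qquad f_0=\frac{[O^*,O]}{E_p^*-E_p}.$$

Here $G$ is taken at the Breit-Wigner energy $E_B$, and $O$ at the pole.

We evaluate these closed formulas for the $\Delta(1232)$, treated as an elastic P wave of range $L=1/m_\pi$. The variable is $E=q^2$, the squared relativistic c.m. momentum, and residues are converted with $dq^2/dW$. With $\tau=qL$,

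$$O_v=\frac{e^{i\tau}}{\sqrt q}\Big(\frac1\tau-i\Big),\qquad G_v=\frac1{\sqrt q}\Big(\frac{\cos\tau}\tau+\sin\tau\Big),$$

and the lower blocks are the derivatives with respect to $L$. This gives

$$[\dot O,O]=\frac{e^{2i\tau}}{q^2}\Big(\frac i2-\frac1\tau\Big),\qquad[\dot G,G]=\frac1{q^2}\Big(\frac\tau2-\frac{\sin2\tau}4-\frac{\cos^2\tau}\tau\Big).$$

The inputs, in MeV, are $M=1209.5$ and $\Gamma=98.5$ [19], $M_{\rm BW}=1232$ and $\Gamma_{\rm BW}=117$ [1], $m_N=938.27$ and $m_\pi=139.57$. In ${\rm GeV}^{-2}$ we find

$$\nu=57.19,\quad f_0=69.80,\quad [\dot O,O]=30.55-6.96i,\quad m_0^2/\nu=58.71+33.51i .$$

The disc has center $28.2+40.5i$ and radius $2.2$. The Roy-Steiner residue [19], which was not an input, corresponds to $28.2+39.7i$ and lies inside. Table I gives the result in the usual convention.

**Table I.** Elastic residue of the $\Delta(1232)$. The first four rows use the same central inputs.

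| Source | Modulus (MeV) | $\theta$ (degrees) |
|---|---|---|
| $\theta=\alpha+\beta$ [4] | n/a | $-45.1$ |
| $\theta=2\alpha$ [6] | $49.3$ | $-41.0$ |
| $\theta=2\beta$ [6,7] | $49.3$ | $-49.1$ |
| Eq. (22), $L=1/m_\pi$ | $48.5$ to $53.0$ | $-50.5$ to $-45.4$ |
| Roy-Steiner [19] | $51.3\pm0.9$ | $-47.4\pm0.4$ |

These numbers illustrate the strength of the bound and are not an error analysis. The range is a choice, the tail of the force is neglected, and the tabulated width is identified with the K-matrix residue. The radius changes to $3.5$ and $1.0$ for $\Gamma_{\rm BW}=114$ and $120$ MeV. At $L=1$ fm it is $-0.9$, so no interaction of that range has the central parameters, although this exclusion is within the uncertainty of $\Gamma_{\rm BW}$.

## Reaction independence of $\beta$

In Ref. [2], $\beta$ can be read from the $90^\circ$ crossing of any single element $A_{ab}$. That property does not survive a general background.

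Take two channels with $u=(1,1)/\sqrt2$ and $u'=(1,-1)/\sqrt2$. In Eq. (21) put $K_0=u'u'^T\tan\varphi$, with $0<\varphi<45^\circ$. Then $\beta=0$ and

$$A=uu^Te^{i\rho}\sin\rho+u'u'^Te^{i\varphi}\sin\varphi,\qquad\tan\rho=\frac{\Gamma/2}{M-W}.$$

This amplitude is unitary and causal. The real parts of $A_{11}$ and $A_{12}$ are $(\sin2\rho\pm\sin2\varphi)/4$. Their crossings nearest to $M$ give $\beta_{11}=-\varphi$ and $\beta_{12}=+\varphi$.

The invariant statement concerns the final state $u$. The singular term of $K(1+iA)=A$ gives

$$\sum_au_aA_{ab}(M_{\rm BW})=i\,u_b\qquad\text{for every }b .\tag{23}$$

Equivalently, $u^TS=-u^T$ at that energy. A production amplitude obeying Watson's relation $\mathcal F=S\mathcal F^*$ [20] then has $u^T\mathcal F=-(u^T\mathcal F)^*$. So **in all these reactions the amplitude into the state $u$ is purely imaginary at the same energy, for any background**. This is Watson's theorem for an eigenchannel, and it selects the same projection that appears in Eq. (19).

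Nothing above requires a pole to have a Breit-Wigner partner, in agreement with Ref. [10]. Whenever both exist, they obey Eq. (9).

## Conclusions

For a given exterior, causality allows a table of resonance parameters only if $P\ge0$, and allows every table with $P>0$. This covers coupled channels with a finite range, and relativistic elastic resonances with given left-hand singularities. We have not treated coupled relativistic channels with general left-hand cuts, or open three-body channels.

The Breit-Wigner phase is reaction independent when it is defined by the K-matrix pole. Its relation to the residues is the ellipse (16). The unitary first-order formulas in current use are the single point $x=\zeta=1$ of the flat case.

## References

[1] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[2] S. Ceci, M. Vukšić and B. Zauner, arXiv:1408.2437.

[3] D. M. Manley, Phys. Rev. D **51**, 4837 (1995).

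[4] S. Ceci, M. Hadžimehmedović, H. Osmanović, A. Percan and B. Zauner, Sci. Rep. **7**, 45246 (2017).

[5] *Physical properties of resonances as the building blocks of multichannel scattering amplitudes*, arXiv:1702.00659.

[6] S. Ceci, R. Omerović, H. Osmanović, M. Uroić and B. Zauner, arXiv:2608.25802.

[7] G. Höhler, Landolt-Börnstein, Group I, Vol. 9b2 (Springer, 1983).

[8] S. Ceci, R. Omerović, H. Osmanović, M. Uroić and B. Zauner, arXiv:2607.00778.

[9] R. Kamiński, L. Leśniak and B. Loiseau, arXiv:hep-ph/9810386.

[10] R. L. Workman, R. A. Arndt and M. W. Paris, arXiv:0808.2176.

[11] A. M. Lane and R. G. Thomas, Rev. Mod. Phys. **30**, 257 (1958).

[12] E. P. Wigner, Phys. Rev. **98**, 145 (1955).

[13] H.-W. Hammer and D. Lee, arXiv:1002.4603.

[14] E. P. Wigner and J. von Neumann, Ann. Math. **59**, 418 (1954).

[15] V. M. Adamyan, D. Z. Arov and M. G. Krein, Funct. Anal. Appl. **2**, 269 (1968).

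[16] F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).

[17] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Ch. II.

[18] H. Schomerus, K. M. Frahm, M. Patra and C. W. J. Beenakker, arXiv:chao-dyn/9911004.

[19] M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Meißner, Phys. Lett. B **853**, 138698 (2024).

[20] K. M. Watson, Phys. Rev. **95**, 228 (1954).
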